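\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Exponentially many solutions for the critical H\'enon equation in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions in $D^{1,2}(\R^N)$ of
$$-\Delta u=(N+\alpha)(N-2)|x|^\alpha u^{p_\alpha},\qquad p_\alpha=\frac{N+2+2\alpha}{N-2},$$
up to the symmetries of the equation. For every $N\ge3$ and every sufficiently large $\alpha$ there are at least $e^{p_\alpha/4}$ of them. For $N\ge4$ there are open intervals of values of $\alpha$ with infinitely many solutions, whose energies are unbounded. For $N\ge5$ this happens for every small $\alpha>0$.
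\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

This paper is about the set of classical solutions of
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=C(\alpha)|x|^{\alpha}u^{p_\alpha}&\hbox{in }\R^N,\\
u>0,\quad u\in D^{1,2}(\R^N),
\end{array}\right.
\end{equation}
with $N\ge3$, $\alpha>0$, $p_\alpha=\frac{N+2+2\alpha}{N-2}$ and $C(\alpha)=(N+\alpha)(N-2)$. The problem is invariant under $O(N)$, under the dilations $u\mapsto\lambda^{\frac{N-2}2}u(\lambda\,\cdot)$ and under the Kelvin transform. We call two solutions \emph{equivalent} if they are related by these transformations, and we write $\nu(N,\alpha)$ for the number of equivalence classes.

The radial solutions form a single class, that of $U_\alpha=(1+|x|^{2+\alpha})^{-\frac{N-2}{2+\alpha}}$ (see \cite{GS}). When $\alpha=0$ every solution is a translate of a radial one \cite{CGS}. When $\alpha>0$ the exponent is above the Sobolev exponent, and symmetry can fail. This was discovered by Gladiali, Grossi and Neves.

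\begin{theorem}[\cite{GGN}]\label{tGGN}
Let $\alpha=2(j-1)$, where $j\ge2$ is an integer. A continuum of nonradial solutions of \eqref{P} bifurcates from $(\alpha,U_\alpha)$. If $j$ is even there are at least $[N/2]$ such continua.
\end{theorem}

They also found an explicit curve of solutions for $\alpha=2$ and $N$ even, and conjectured that their nonradial solutions are confined to the even values of $\alpha$. Jiang and Xiong \cite{JX} disproved this by computing the slope of some of the branches. The best result known to us for a prescribed $\alpha$ is due to Le, who minimizes on cones of monotone functions.

\begin{theorem}[\cite{Le}]
Problem \eqref{P} has a nonradial solution for every $\alpha>2$. It has two nonequivalent nonradial solutions if $\alpha>6$ and $N$ is even.
\end{theorem}

These results leave open how large the solution set is. The number of continua in Theorem \ref{tGGN} that start below a given $\alpha$ grows linearly in $\alpha$. Our main result shows that the number of solutions grows at least exponentially. We denote by $D_k\subset O(2)$ the dihedral group of order $2k$.

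\begin{theorem}\label{tA}
There are absolute constants $\frac14<\gamma_1<\gamma_2$ with the following property. For every $N\ge3$ there is $\bar\alpha$ such that, for every $\alpha\ge\bar\alpha$ and every integer $k$ with
\begin{equation}\label{window}
\gamma_1\,p_\alpha\le\log k\le\gamma_2\,p_\alpha,
\end{equation}
problem \eqref{P} has a nonradial solution $u_k$ which is invariant under $D_k\times O(N-2)$ and is $O(|x|^{2-N})$ at infinity. Solutions with different $k$ are not equivalent, and
$$\nu(N,\alpha)\ge e^{p_\alpha/4}\ge e^{\frac{\alpha}{2(N-2)}}\qquad\hbox{for all }\alpha\ge\bar\alpha .$$
\end{theorem}

No large value of $\alpha$ is excluded. By \cite{GGN}, the radial solution has no degenerate mode of angular frequency $k$ before $\alpha=2(k-1)$. The solutions of Theorem \ref{tA} carry this frequency already when $\alpha$ is of order $\log k$.

To state the second result, recall from \cite{GGN} the fractional dimension
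$$M=\frac{2(N+\alpha)}{2+\alpha}=\frac{2(p_\alpha+1)}{p_\alpha-1},$$
in which $p_\alpha$ is the Sobolev exponent. It decreases from $N$ to $2$ as $\alpha$ goes from $0$ to $\infty$. It equals an integer $j\in\{3,\dots,N\}$ at
$$\alpha^*_j=\frac{2(N-j)}{j-2}.$$
Theorem \ref{tA} describes what happens as $M$ approaches $2$. Near the other integers the multiplicity can be infinite.

\begin{theorem}\label{tB}
Let $N\ge4$. There is $\delta>0$ such that $\nu(N,\alpha)=\infty$ in each of the following cases:
\begin{itemize}
\item[i)] $3\le d\le N-1$ and $\alpha^*_d-\delta<\alpha<\alpha^*_d$;
\item[ii)] $4\le d\le N-1$ and $\alpha^*_{d+1}<\alpha<\alpha^*_{d+1}+\delta$.
\end{itemize}
More precisely, for each such $\alpha$ and all large $k$ there is a solution $u_k$, invariant under $D_k\times O(N-d)\times O(d-2)$, such that
$$C^{-1}k^{M-d}\le\int_{\R^N}|\nabla u_k|^2\le Ck^{M-d},$$
with $C$ independent of $k$.
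\end{theorem}

Since $\alpha^*_N=0$, for $N\ge5$ there are infinitely many solutions for every small $\alpha>0$. Since $\alpha^*_{N/2+1}=2$, for even $N\ge4$ there are infinitely many just below the first bifurcation value $\alpha=2$.

Our solutions concentrate along a submanifold of codimension $d$ in $\R^N$, with $d=2$ in Theorem \ref{tA}. In that theorem the submanifold is a great circle of $S^2$ if $N=3$, and tends to the minimal Clifford hypersurface $S^1\times S^{N-3}\subset S^{N-1}$ if $N\ge4$. The solutions oscillate $k$ times along the circle factor, and their thickness is of order $1/k$. At this scale they approach a solution $w$ of a limit problem on $\R^d\times S^1$.

For $d=2$ the limit problem is $-\Delta w=e^w$, and $w$ behaves like $-b\log|X|$ for large $X\in\R^2$. Matching this growth with the decay of $u$ requires $b\log k\sim p_\alpha$. Solutions which do not oscillate have the quantized mass $b=4$. The key point is that oscillation destroys the quantization: we find a nondegenerate periodic solution for every $b$ slightly below $4$. An interval of masses corresponds to an interval of values of $\log k/p_\alpha$, and hence to exponentially many $k$. For $d\ge3$ the limit profile decays, there is no matching condition, and every large $k$ is allowed.

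Several ingredients come from earlier work. The construction of periodic solutions by bifurcation from a lower dimensional one is due to Dancer \cite{D}, for equations with a positive mass term. Liouville bubbles describe planar problems with large exponent, see \cite{EMP}. Wei and Yan \cite{WY} used the order of a symmetry group as the large parameter. Lattices of bubbles were constructed in \cite{LWX}, and the balance between a slightly supercritical exponent and the interaction of bubbles appears in \cite{DFM}. Pohozaev identities are used to remove Lagrange multipliers in \cite{PWY}. Concentration along a curve near the second critical exponent was obtained in \cite{DMP}, away from resonant values of the parameter. We build on the oscillating mode responsible for such resonances, and so need no nonresonance condition. Finally, \cite{Le} announces a companion paper on concentrating solutions for $\alpha$ near $0$ and near some other values. We have not seen it, and it may overlap with Theorem \ref{tB}.

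The constants $\bar\alpha$ and $\delta$ are not explicit, and we say nothing about the remaining values of $\alpha$. In particular we do not settle the case $\alpha=2$ with $N$ odd, which is left open in \cite{Le}.

Section \ref{s2} constructs the periodic solutions of the limit problems and proves their nondegeneracy. In Section \ref{s3} we solve \eqref{P} up to at most two Lagrange multipliers. In Section \ref{s4} we remove the multipliers and prove Theorems \ref{tA} and \ref{tB}.

\section{The limit problems}\label{s2}

Fix $d\ge2$ and let $Y=\R^d\times(\R/2\pi\Z)$, with points $(X,\vp)$ and measure $dX\,d\vp/2\pi$. Put $\la X=1+|X|$. Let $\cE$ be the space of continuous functions on $Y$ which are even in $\vp$ and have finite norm $\|f\|_\cE=\sup\la X^{d+1/2}|f|$. We split $\cE=\cE_r\oplus\cE_\perp$ into the functions which are radial in $X$ and those whose spherical means in $X$ vanish. When $d=2$ we define the \emph{mass} $b(f)=\frac1{2\pi}\int_Yf$. For any exponent $p$ we write $M=\frac{2(p+1)}{p-1}$.

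Let $E_d$ be the fundamental solution of $-\Delta$ in $\R^d$, and let $\Pi$ be the average in $\vp$. For $\omega>0$ the function
$$G_\omega f=E_d*\Pi f+\int_0^\infty e^{t\Delta_X}\big(e^{t\omega^2\partial_\vp^2}-\Pi\big)f\,dt$$
solves $-(\Delta_X+\omega^2\partial_\vp^2)G_\omega f=f$. By the spectral gap of the circle, the second term and its first derivatives are bounded by $C\|f\|_\cE\la X^{-d-1/2}$. They depend smoothly on $\omega$ in the corresponding operator norms. Thus, for $\|f\|_\cE\le1$,
\begin{equation}\label{Gest}
|\nabla G_\omega f|\le C\la X^{1-d},\qquad
\begin{cases}|G_\omega f|\le C\la X^{2-d}&\hbox{if }d\ge3,\\
|G_\omega f+b(f)\log\la X|\le C&\hbox{if }d=2.\end{cases}
\end{equation}
We write $G=G_1$.

\begin{definition}\label{adm}
Let $w\in C^2(Y)$ be radial in $X$, with $f_*=-\Delta w\in\cE$. We call $w$ an \emph{admissible profile} in the following two cases.
\begin{itemize}
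\item[a)] $d=2$, $f_*=e^w$, $w-Gf_*$ is constant and $b(f_*)>\frac72$. Moreover, with $V=e^w$, every $g\in\cE$ such that $b(g)=0$ and $g=V(c+Gg)$ for some $c\in\R$ is a linear combination of the $V\partial_{X_i}w$.
\item[b)] $d\ge3$, $w=Gf_*>0$ and $f_*=w^p$, where $d<M<d+1$ and $p(d-2)\ge d+\frac35$. Moreover, with $V=pw^{p-1}$, every $g\in\cE$ such that $g=VGg$ is a linear combination of the $V\partial_{X_i}w$.
\end{itemize}
\end{definition}

In both cases $f_*=O(\la X^{-d-3/5})$, by \eqref{Gest}.

\begin{lemma}\label{poh}
Let $f\in\cE_r$, $A=\int_Y|\nabla_XG_\omega f|^2$ and $B=\omega^2\int_Y(\partial_\vp G_\omega f)^2$.
\begin{itemize}
\item[i)] If $d=2$, $f=e^{\lambda+G_\omega f}$ and $b=b(f)$, then $\pi b(4-b)=B$.
\item[ii)] If $d\ge3$, $f>0$ and $f=(G_\omega f)^p$, then $MA=d(A+B)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\lambda+G_\omega f$ in i) and $w=G_\omega f$ in ii). Multiply the equation for $w$ by $X\cdot\nabla_Xw$, integrate over $\{|X|<R\}$ and let $R\to\infty$. In i) we have $X\cdot\nabla_Xw\to-b$ at infinity, and we obtain $\pi b^2+B=4\pi b$. In ii) we obtain $\frac{d-2}2A+\frac d2B=\frac d{p+1}\int_Y w^{p+1}$. Since $\int_Y w^{p+1}=A+B$ and $\frac12-\frac1{p+1}=\frac1M$, the claim follows.
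\end{proof}

\subsection{The linearized operator at the bubble}

For $d=2$ put
$$U=\log\frac8{(1+|X|^2)^2},\qquad V_0=e^U,\qquad Z=X\cdot\nabla U+2.$$
For $d\ge3$ and $q=\frac{d+2}{d-2}$, let $U$ be the positive multiple of $(1+|X|^2)^{\frac{2-d}2}$ which solves $-\Delta U=U^q$, and put
$$V_0=qU^{q-1},\qquad Z=X\cdot\nabla U+\tfrac{d-2}2U.$$
The next lemma is classical. Parts i) and ii) follow by stereographic projection from the first two eigenvalues of $S^d$; see also the case $\alpha=0$ of \cite{GGN} and \cite{DEM}. Part iii) follows by differentiating $\int U^{q+1}\log U$ and $\int U^q$ along the dilations of $U$.

\begin{lemma}\label{bubble}
Let $\cL=-\Delta-V_0$ in $\R^d$.
\begin{itemize}
\item[i)] $\cL$ has exactly one negative eigenvalue $-\omega_0^2$ in $L^2$. It is simple, and has a positive, radial, exponentially decaying eigenfunction $\psi$.
\item[ii)] The solutions of $\cL\xi=0$ with $\xi=O(\la X^{2-d})$ are spanned by $Z$ and the $\partial_iU$.
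\item[iii)] If $d\ge3$, then $\int U^qZ\log U>0$ and $\int V_0Z<0$.
\end{itemize}
\end{lemma}

\subsection{The bifurcation result}

Let $\kappa_0=4$ if $d=2$, and $\kappa_0=\frac{d+2}{d-2}$ if $d\ge3$.

\begin{proposition}\label{prof1}
There is $\varepsilon>0$ such that for every $\kappa\in(\kappa_0-\varepsilon,\kappa_0)$ there is an admissible profile with $b(f_*)=\kappa$ if $d=2$, and with $p=\kappa$ if $d\ge3$. When $d=2$, the function $f_*$ depends continuously on $\kappa$ in the uniform norm and attains its maximum only at $(0,0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the branch.} Define
$$\begin{array}{lll}
\cN(f,\lambda,\omega)=e^{\lambda+G_\omega f},&\kappa(f,\lambda)=b(f)&\hbox{if }d=2,\\[2pt]
\cN(f,\lambda,\omega)=(G_\omega f)^\lambda,&\kappa(f,\lambda)=\lambda&\hbox{if }d\ge3.
\end{array}$$
Let $f_0=-\Delta U$, and let $\lambda_0$ be the number such that $\cN(f_0,\lambda_0,\omega)=f_0$ for all $\omega$. The functional $\kappa$ is linear, and $\kappa(f_0,\lambda_0)=\kappa_0$. Near $(f_0,\lambda_0,\omega_0)$, \eqref{Gest} gives $\cN=O(\la X^{-d-3/2})$, and each differentiation costs at most a factor $\log(2+|X|)$. So $\cN$ is smooth with values in $\cE$, and $\partial_f\cN$ is compact. Consider
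$$\cF(f,\lambda,\omega)=\Big(f-\cN(f,\lambda,\omega),\ \int_YfZ\Big)\in\cE_r\times\R,\qquad f\in\cE_r.$$
Then $\cF(f_0,\lambda_0,\omega)=0$ for all $\omega$, and $\partial_{(f,\lambda)}\cF$ is Fredholm of index zero.

Let $(g,\dot\lambda)$ be in its kernel at $\omega=\omega_0$. If $d\ge3$, then $g=V_0G_{\omega_0}g+\dot\lambda U^q\log U$. Pairing with $Z=G_{\omega_0}(V_0Z)$ gives $\dot\lambda=0$, by Lemma \ref{bubble} iii). So, for every $d$, we have $g=V_0\xi$ with $\xi=\dot\lambda+G_{\omega_0}g$, and $(\cL-\omega_0^2\partial_\vp^2)\xi=0$.

Expand $\xi$ in cosines. The zeroth mode is a regular radial solution of $\cL\xi_0=0$, hence a multiple of $Z$. It vanishes because $\int_Y gZ=0$. The other modes are in $L^2$, so $\xi$ is a multiple of $\psi\cos\vp$ by Lemma \ref{bubble} i). The kernel is therefore spanned by $(g_1,0)$, where $g_1=V_0\psi\cos\vp$. The range consists of the pairs whose first component is orthogonal to $\psi\cos\vp$. The transversality condition holds because
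$$\int_Yg_1G_\omega g_1=\frac12\int_{\R^d}V_0\psi\,(-\Delta_X+\omega^2)^{-1}(V_0\psi)$$
has negative derivative in $\omega$.

The Crandall--Rabinowitz theorem \cite{CR} gives a smooth curve $(f_s,\lambda_s,\omega_s)$ of zeros of $\cF$, with
$$(f_s,\lambda_s)=(f_0+sg_1,\lambda_0)+O(s^2).$$
Its proof writes $(f,\lambda)=(f_0,\lambda_0)+s((g_1,0)+\eta)$, with $\eta$ in a complement of the kernel, and applies the implicit function theorem to $s^{-1}\cF$ in the variables $(\eta,\omega)$. For $s\ne0$ the variables $(s,\eta,\omega)$ are local coordinates. Hence, for small $s\ne0$,
\begin{equation}\label{tangent}
\ker D\cF(f_s,\lambda_s,\omega_s)\hbox{ is the tangent line to the curve.}
\end{equation}
Put $w_s=\lambda_s+G_{\omega_s}f_s$ if $d=2$, and $w_s=G_{\omega_s}f_s$ if $d\ge3$. Let $V_s$ be $e^{w_s}$ and $\lambda_sw_s^{\lambda_s-1}$, respectively.

\emph{Step 2: the direction of the branch.} The quantity $B$ of Lemma \ref{poh} equals $s^2\omega_0^2\int_Y\psi^2\sin^2\vp+o(s^2)$. That lemma shows that $\kappa_s=\kappa(f_s,\lambda_s)$ satisfies $\kappa_s=\kappa_0-cs^2+o(s^2)$ with $c>0$. Since $\kappa_s$ is smooth, $\kappa_s'<0$ for small $s>0$.

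\emph{Step 3: nondegeneracy.} The linearized problem in Definition \ref{adm} splits along $\cE_r\oplus\cE_\perp$. On $\cE_\perp$, the Fredholm operator $I-V_sG_{\omega_s}$ is norm continuous in $s$. At $s=0$ its kernel has dimension $d$, by Lemma \ref{bubble}. So for small $s$ its kernel has dimension at most $d$, and is spanned by the $V_s\partial_{X_i}w_s$.

Now let $g\in\cE_r$ solve the linearized problem. This means that, for a suitable $\dot\lambda$, the vector $v=(g,\dot\lambda,0)$ is annihilated by $\kappa$ and by the derivative of the first component of $\cF$. The rescaling
\begin{equation}\label{resc}
w\mapsto w(tX,\vp)+2\log t\quad(d=2),\qquad w\mapsto t^{\frac2{p-1}}w(tX,\vp)\quad(d\ge3)
\end{equation}
maps solutions with parameter $\omega$ to solutions with parameter $t\omega$, and it preserves $\kappa$. Differentiating at $t=1$ gives a second vector $v'=(\dot f,\dot\lambda',\omega_s)$ with the same two properties. Moreover $\int_Y\dot fZ\to\int_YV_0Z^2>0$ as $s\to0$.

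Choose $\theta$ with $\int_Y(g-\theta\dot f)Z=0$. Then $v-\theta v'$ lies in $\ker D\cF$ and is annihilated by $\kappa$. By \eqref{tangent} and Step 2 it is zero. Its last component gives $\theta=0$, and so $g=0$. Rescaling $w_s$ by \eqref{resc} with $t=1/\omega_s$ now gives an admissible profile.

\emph{Step 4: the maximum.} Let $d=2$. By elliptic regularity, $w_s=U+s\psi\cos\vp+O(s^2)$ in $C^2_{loc}$, and $f_s\to f_0$ uniformly. Near $X=0$ the function $w_s$ is radial and strictly concave in $X$. So its maximum points lie on $\{X=0\}$. The function $w_s(0,\cdot)$ is even about $0$ and about $\pi$, and the expansion shows that it is strictly decreasing on $(0,\pi)$ for small $s>0$.
\end{proof}

\subsection{Periodic arrays of bubbles}

The following profiles are needed only for Theorem \ref{tB} ii).

\begin{proposition}\label{prof2}
Let $d\ge4$, $m=d+1$ and $q=\frac{m+2}{m-2}$. There is $\varepsilon>0$ such that an admissible profile exists for every $p\in(q,q+\varepsilon)$.
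\end{proposition}

\begin{proof}
In this proof $U,V_0,Z$ refer to the dimension $m$. We work on $Y_L=\R^d\times(\R/L\Z)$ with $L$ large, with Lebesgue measure and points $x=(X,t)$, $|t|\le L/2$. At the end one rescales the period to $2\pi$.

\emph{Step 1: existence.} The Green function $H_L=\sum_{j\in\Z}E_m(\cdot+jLe_m)$ of $Y_L$ is comparable to $|x|^{2-m}(1+|x|/L)$. Put
$$W_L=\la x^{-m-1/2}(1+|x|/L),\qquad\Phi_L=\la x^{2-m}(1+|x|/L),$$
and use the norm $\|f\|=\sup|f|/W_L$ on continuous functions which are even in $t$. We have $\int_{|x|\ge\rho}W_L\le C(1+\rho)^{-1/2}$. Splitting the convolution at distance $\la x/2$ from $x$ gives, uniformly in $L$,
$$|H_L*f|+\la x|\nabla H_L*f|\le C\|f\|\Phi_L.$$
Suppose that $\|f_L\|\le C$ and $f_L\to f$ locally uniformly as $L\to\infty$. Then $H_L*f_L\to E_m*f$ in $C^1_{loc}(\R^m)$, and
\begin{equation}\label{far}
L^{m-2}(H_L*f_L)(L\,\cdot)\to\Big(\int_{\R^m}f\Big)H_1\qquad\hbox{in }C^1_{loc}(Y_1\setminus\{0\}).
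\end{equation}
Since $q\le7/3$, for $p$ near $q$ we also have
\begin{equation}\label{gain}
\Phi_L^p\,(1+|\log\Phi_L|)^2\le C\la x^{-1/10}W_L.
\end{equation}

Let $f^0$ be the restriction of $U^q$ to $\{|t|\le L/2\}$. Then $H_L*f^0$ is comparable to $\Phi_L$. For $f$ radial in $X$ consider
$$\cF_L(f,p)=\Big(f-(H_L*f)^p,\ \int_{Y_L}(f-f^0)Z\Big).$$
By \eqref{gain}, this map is bounded in $C^2$ on a neighbourhood of $(f^0,q)$ of fixed size, and $\cF_L(f^0,q)\to0$. Its derivative at $(f^0,q)$ is Fredholm of index zero.

We claim that this derivative has a uniformly bounded inverse. Otherwise there are unit vectors $(g_L,\dot p_L)$ whose images tend to zero. Along a subsequence $\dot p_L$ converges, and $H_L*g_L$, hence also $g_L$, converges locally uniformly. By \eqref{gain} the limit $(g,\dot p)$ is not zero. It satisfies
$$g=V_0\,E_m*g+\dot p\,U^q\log U,\qquad\int_{\R^m} gZ=0.$$
Pairing with $Z$ gives $\dot p=0$. Then Lemma \ref{bubble} ii) and the symmetries give $g=0$, a contradiction.

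The contraction principle now gives a locally unique zero $(f_L,p_L)$ of $\cF_L$, with $\|f_L-f^0\|+|p_L-q|\to0$. After rescaling to a fixed period, uniqueness and the implicit function theorem show that it is continuous in $L$.

Write $w=H_L*f_L$ and $p=p_L$. The Pohozaev identity on the slab $\{|t|<L/2\}$ reads
$$\frac{m-M}M\int_{Y_L}w^{p+1}=L\int_{t=L/2}\Big(\frac12|\nabla_Xw|^2-\frac{w^{p+1}}{p+1}\Big)dX.$$
By \eqref{far} and dominated convergence, $L^{m-1}$ times the last integral tends to $\frac12(\int U^q)^2\int_{t=1/2}|\nabla_XH_1|^2>0$. Hence $M<m$, that is $p_L>q$. By continuity, $p_L$ takes all values in an interval $(q,q+\varepsilon)$.

\emph{Step 2: nondegeneracy.} Suppose that it fails along a sequence $L\to\infty$. After subtracting translations we find $g_L=pw^{p-1}\xi_L$, with $\xi_L=H_L*g_L$, such that $\|g_L\|=1$ and $\int g_L\partial_{X_i}U=0$ for all $i$. As in Step 1, a subsequence converges to some $g\ne0$. By Lemma \ref{bubble}, $g$ is a multiple of $V_0Z$, and so $\int g\ne0$.

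The function $\eta=x\cdot\nabla w+\frac2{p-1}w$ solves the linearized equation in the slab. On $\{t=L/2\}$ we have $\partial_t\xi_L=0$ and $\partial_t\eta=\frac L2w_{tt}$. Green's identity for $\xi_L$ and $\eta$ gives
$$0=\int_{t=L/2}\xi_Lw_{tt}\,dX=\int_{t=L/2}\big(\nabla_Xw\cdot\nabla_X\xi_L-w^p\xi_L\big)dX.$$
By \eqref{far}, $L^{m-1}$ times the right-hand side tends to $(\int U^q)(\int g)\int_{t=1/2}|\nabla_XH_1|^2\ne0$, a contradiction.

Finally $q(d-2)\ge d+\frac23$, so the conditions on $p$ in Definition \ref{adm} hold if $\varepsilon$ is small.
\end{proof}

\section{The approximated problem}\label{s3}

Let $2\le d\le N-1$ and let $w$ be an admissible profile. We take sequences $\alpha=\alpha_n$ and $k=k_n\to\infty$, write $p=p_\alpha$, and treat two cases together.
\begin{itemize}
\item[(A)] $d=2$ and $p/\log k\to b:=b(f_*)$. We put $F(u)=(u/p)_+^p$ and $\bar M=2$.
\item[(B)] $d\ge3$, $\alpha$ is fixed and $p$ is the exponent of $w$. We put $F(u)=u_+^p$ and $\bar M=M$.
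\end{itemize}
In both cases $M\to\bar M$. We shall use the identities
\begin{equation}\label{ids}
\frac{2\alpha}{p-1}=N-M,\qquad\frac\alpha{p+1}=\frac{N-M}M.
\end{equation}

Put $h=N-d$ and write $x=(z,y,y')\in\R^2\times\R^h\times\R^{d-2}$. A function is called \emph{invariant} if it is invariant under $D_k\times O(h)\times O(d-2)$. If $h\ge2$, define $\tau_*>0$ by
\begin{equation}\label{taustar}
\frac{\tau_*^2}{1+\tau_*^2}=\frac{h-1}{N-\bar M}.
\end{equation}
This is possible because $\bar M<d+1$. Set $J=[\tau_*/2,2\tau_*]$ and $I=\{1,2\}$, and for $\tau\in J$ introduce the coordinates
$$X=(|z|-k,\ |y|-\tau k,\ y'),\qquad\vp=k\arg z.$$
If $h=1$, set $J=\{0\}$ and $I=\{1\}$, and use $X=(|z|-k,y,y')$ with the same $\vp$.

The set $\Gamma=\{X=0\}$ is a submanifold of dimension $h$, its measure $|\Gamma|$ is comparable to $k^h$, and $|X|=\mathrm{dist}(x,\Gamma)$. Fix $x_0\in\Gamma$ with $\vp=0$. Near $\Gamma$ we regard invariant functions as functions on $Y$, even in $\vp$. For them $dx=|\Gamma|(1+O(|X|/k))\,dX\,d\vp/2\pi$ and
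\begin{equation}\label{lap}
\Delta=\Delta_X+\frac{k^2}{(k+X_1)^2}\partial_\vp^2+\frac1{k+X_1}\partial_{X_1}+\frac{h-1}{\tau k+X_2}\partial_{X_2},
\end{equation}
where the last term is absent if $h=1$.

Let $R=k\sqrt{1+\tau^2}$ and $K=(|x|/R)^\alpha$. Then $K\le(1+|X|/k)^\alpha$, and $K\to1$ locally uniformly on $Y$. Let $\cG f=E_N*f$. We want to solve
\begin{equation}\label{main}
f=KF(\cG f),
\end{equation}
since a constant multiple of $\cG f$ then solves the equation in \eqref{P}.

From now on $n$ is large, and constants do not depend on $n$ or $\tau$. Limits are taken along arbitrary sequences $\tau_n\in J$, so they are uniform in $\tau$.

\subsection{Some estimates on the potentials}

Define
$$W=\la X^{-d-1/2}\Big(1+\frac{|X|}k\Big)^{-h},\qquad
\Phi=\Big(1+\frac{|X|}k\Big)^{-h}\cdot\begin{cases}\log(2+k/\la X)&\hbox{in case (A)},\\ \la X^{2-d}&\hbox{in case (B)}.\end{cases}$$
Let $\cE_n$ be the space of invariant continuous functions on $\R^N$ with finite norm $\|f\|=\sup|f|/W$. We also use the norm
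$$\|f\|_*=\|f\|+|\cG f(x_0)|.$$
The two norms are equivalent for each $n$, but not uniformly in case (A).

\begin{lemma}\label{pot}
For $1\le\rho\le k$ we have
\begin{equation}\label{tail}
\int_{\R^N}W\le Ck^h,\qquad\int_{|X|>\rho}W\le Ck^h\rho^{-1/2}.
\end{equation}
For $f\in\cE_n$ we have
\begin{equation}\label{potest}
|\cG f|\le C\|f\|\Phi,\qquad|\nabla\cG f|\le C\|f\|\la X^{1-d}\Big(1+\frac{|X|}k\Big)^{-h}.
\end{equation}
\end{lemma}

\begin{proof}
The manifolds $\Gamma/k$ form a compact smooth family. Hence
$$|B_\rho(x)\cap\{|X|\le\sigma\}|\le C\sigma^d\min(\rho,k)^h\qquad\hbox{for }\sigma\le\min(\rho,k).$$
Summing over dyadic values of $|X|$ gives \eqref{tail}, and also $\int_{B_\rho(x)}W\le C\min(\rho,k)^h$ for all $x$ and $\rho$. For $\rho\le\la X/2$ we have in addition $\int_{B_\rho(x)}W\le C\rho^NW(x)$. Inserting these two bounds in
$$|\nabla^j\cG f(x)|\le C\|f\|\int_0^\infty\rho^{1-N-j}\Big(\int_{B_\rho(x)}W\Big)d\rho,\qquad j=0,1,$$
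gives \eqref{potest}.
\end{proof}

\begin{lemma}\label{lim}
Let $\|f_n\|\le C$ and $f_n\to f$ locally uniformly on $Y$. Put $u_n=\cG f_n$.
\begin{itemize}
\item[i)] In case (B), $u_n\to Gf$ in $C^1_{loc}(Y)$. In case (A), $u_n-u_n(x_0)\to Gf-Gf(0,0)$ in $C^1_{loc}(Y)$.
\item[ii)] In case (A), for every $\eta>0$ there is $\rho>1/\eta$ such that, for large $n$,
\begin{align}
\Big|\nabla u_n+b(f)\frac{\nabla|X|}{|X|}\Big|&\le\frac\eta{|X|}&&\hbox{if }\rho\le|X|\le k/\rho,\label{neck1}\\
|u_n-u_n(x_0)+b(f)\log\la X|&\le\eta\log\la X+C_\eta&&\hbox{if }|X|\le k/\rho.\label{neck2}
\end{align}
Moreover $u_n(x_0)/\log k\to b(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{lap}, \eqref{potest} and elliptic estimates, a subsequence converges in $C^1_{loc}$ to a solution $u$ of $-\Delta u=f$ on $Y$. The harmonic function $u-Gf$ has gradient tending to zero at infinity, so it is constant. The constant is fixed by the decay in case (B) and by the value at $(0,0)$ in case (A).

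ii) If \eqref{neck1} fails for every $\rho$, then along a subsequence it fails at points $x_n$ with $r_n=|X(x_n)|\to\infty$ and $r_n/k\to0$. By invariance we may assume $|x_n-x_0|\le r_n+C$. Put $v_n=u_n(x_0+r_n\,\cdot)$. The rescaled manifolds converge to a plane $P$ of dimension $N-2$.

The functions $f_n$ are invariant, their period along the circle is negligible with respect to $r_n$, and $|f_n|\le C\la X^{-5/2}$. So $-\Delta v_n$ converges weakly to $2\pi b(f)$ times the surface measure of $P$. It also converges locally uniformly to zero outside $P$. By \eqref{potest}, after subtracting constants, a subsequence of $v_n$ converges in $L^1_{loc}(\R^N)$ and in $C^1_{loc}(\R^N\setminus P)$ to some $v$ with $|\nabla v|\le C/\mathrm{dist}(\cdot,P)$.

The gradient of $v+b(f)\log\mathrm{dist}(\cdot,P)$ is harmonic in $\R^N$, and its averages over large balls tend to zero. So it vanishes. This contradicts the choice of $x_n$ and proves \eqref{neck1}.

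Integrating \eqref{neck1} along the normals to $\Gamma$, and using \eqref{potest} for $|X|\le\rho$, gives \eqref{neck2}. Finally, evaluate \eqref{neck2} at $|X|=k/\rho$, where $|u_n|\le C_\eta$ by \eqref{potest}. Dividing by $\log k$ gives the last claim.
\end{proof}

Fix a smooth radial cutoff $\chi\ge0$ on $\R^d$, with $\chi=1$ on $B_1$ and support in $B_2$. Our approximate solution is
$$f^0=t_n\,\chi(X/\sqrt k)\,f_*(X,\vp).$$
In case (B) we take $t_n=1$. In case (A) we choose $t_n$ so that $\cG f^0(x_0)=p+w(0,0)$. Then $t_n\to1$, by Lemma \ref{lim} ii) and the assumption $p/\log k\to b$. By Lemma \ref{lim} i),
\begin{equation}\label{conv0}
\cG f^0-p\to w\ \hbox{ in case (A)},\qquad\cG f^0\to w\ \hbox{ in case (B)},
\end{equation}
in $C^1_{loc}(Y)$. Put $T(g)=KF(\cG(f^0+g))$, so that $T'(g)\phi=KF'(\cG(f^0+g))\,\cG\phi$.

\begin{lemma}\label{nonlin}
There is $\delta_0>0$ such that, if $\|g\|_*\le\delta_0$ and $\|\phi\|_*\le1$, then
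\begin{equation}\label{key}
|T(g)|+|T'(g)\phi|\le C\la X^{-1/10}W.
\end{equation}
Moreover $\|T(0)-f^0\|\to0$. The map $T$ is of class $C^1$ from this ball of $(\cE_n,\|\cdot\|_*)$ to $(\cE_n,\|\cdot\|)$, and $T'$ has a modulus of continuity independent of $n$ and $\tau$.
\end{lemma}

\begin{proof}
In case (B) the left-hand side of \eqref{key} is at most $CK\Phi^p$. We have $p(d-2)\ge d+\frac35$, and $\alpha\le(p-1)h$ by \eqref{ids}. This gives \eqref{key}.

In case (A) put $u=\cG(f^0+g)$. First let $|X|\le k/p$. There $K\le C$. Integrating the gradient bound in \eqref{potest} gives $|\cG\phi|\le C\|\phi\|_*\log(2+|X|)$, and likewise for $g$. Since $b>\frac72$, \eqref{neck2} applied to $f^0$ shows that, for $\delta_0$ small,
$$u\le p+C-3\log\la X.$$
Now $F(u)\le e^{u-p}$ and $F'(u)\le e^{(1-1/p)(u-p)}$. So the left-hand side of \eqref{key} is at most $C\la X^{-14/5}$, which is enough.

Next let $|X|\ge k/p$. By \eqref{potest}, $|u|+|\cG\phi|\le C_1(\log p)(1+|X|/k)^{2-N}$. The left-hand side of \eqref{key} is then at most
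$$2p\Big(\frac{C_1\log p}p\Big)^p\Big(1+\frac{|X|}k\Big)^{-N-2-\alpha}.$$
On the other hand $\la X^{-1/10}W\ge k^{-3}(1+|X|/k)^{-N-1}$, and $k^{-3}\ge e^{-p}$. This proves \eqref{key}.

The remaining claims follow by splitting $\R^N$ at $|X|=\rho$. On $\{|X|>\rho\}$, the functions $T(g)$, $T'(g)\phi$ and $f^0$ are bounded by $C\rho^{-1/10}W$. On $\{|X|\le\rho\}$ we use \eqref{conv0} and the bound $|\cG\phi|\le C_\rho\|\phi\|_*$. In case (A) we also use that $F(p+t)$ and $F'(p+t)$ converge to $e^t$ in $C^1_{loc}(\R)$.
\end{proof}

\subsection{Solution of the approximated problem}

For $i\in I$ let $\zeta_i=\chi(X)\partial_{X_i}w\in\cE_n$. Since $w$ is radial in $X$ and strictly superharmonic,
\begin{equation}\label{ortho}
\int_Y\zeta_i\,\partial_{X_j}w=a\delta_{ij},\qquad\int_Y\zeta_iV\partial_{X_j}w=a'\delta_{ij},\qquad\hbox{with }a,a'>0.
\end{equation}

\begin{lemma}\label{lin}
For every $e\in\cE_n$ there is a unique pair $(g,c)\in\cE_n\times\R^I$ such that
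\begin{equation}\label{lineq}
g-T'(0)g=e+\sum_{i\in I}c_i\zeta_i,\qquad\int_Yg\zeta_i=0\quad(i\in I).
\end{equation}
It satisfies $\|g\|_*+|c|\le C\|e\|$.
\end{lemma}

\begin{proof}
For fixed $n$ the operator $T'(0)$ is compact, by \eqref{key}. By the Fredholm alternative it is enough to prove the estimate. Suppose that \eqref{lineq} holds with $\|g_n\|_*+|c_n|=1$ and $\|e_n\|\to0$.

The values $\cG g_n(x_0)$ are bounded. So by \eqref{potest} we may assume that $c_n\to c$ and that $\cG g_n\to\xi$ locally uniformly. By \eqref{conv0} and \eqref{lineq}, $g_n$ converges locally uniformly to
$$g=V\xi+\sum c_i\zeta_i\in\cE.$$
We apply Lemma \ref{lim}. In case (B) it gives $\xi=Gg$. In case (A) it shows that $\xi-Gg$ is constant, and that
$$b(g)=\lim\frac{\cG g_n(x_0)}{\log k}=0.$$

Now pair the equation for $g$ with $\partial_{X_j}w=G(V\partial_{X_j}w)$. Since $G$ is symmetric and $\int_YV\partial_{X_j}w=0$, \eqref{ortho} gives $c=0$. By Definition \ref{adm}, $g$ is a combination of the $V\partial_{X_j}w$. The terms with $j\notin I$ are excluded by invariance, and those with $j\in I$ by the orthogonality conditions. Hence $g=0$, and so $\xi=0$.

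Thus $\cG g_n(x_0)\to0$, and $g_n\to0$ locally uniformly. By \eqref{key} and \eqref{lineq}, $|g_n|\le(C\la X^{-1/10}+o(1))W$. Therefore $\|g_n\|_*+|c_n|\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{red}
For large $n$ and every $\tau\in J$ there are $f\in\cE_n$ and $c\in\R^I$, continuous in $\tau$, such that
\begin{equation}\label{redeq}
f=KF(\cG f)+\sum_{i\in I}c_i\zeta_i,\qquad\|f-f^0\|_*+|c|\to0.
\end{equation}
\end{proposition}

\begin{proof}
With $f=f^0+g$, it is enough to solve \eqref{lineq} with
$$e=\big(T(0)-f^0\big)+\big(T(g)-T(0)-T'(0)g\big).$$
By Lemmas \ref{nonlin} and \ref{lin}, this is a fixed point problem for a contraction of a ball $\|g\|_*\le\delta_1$, where $\delta_1$ is independent of $n$ and $\tau$. The fixed point satisfies $\|g\|_*+|c|\le C\|T(0)-f^0\|\to0$.

For fixed $n$ the space $\cE_n$ does not depend on $\tau$. The norms and all the data depend continuously on $\tau$, and hence so does the fixed point.
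\end{proof}

\section{The multiplicity results}\label{s4}

\subsection{The Pohozaev identities}

Let $f$ and $c$ be given by Proposition \ref{red}. Put $u=\cG f$ and $\mathcal D=\int_{\R^N}|\nabla u|^2$. The limits \eqref{conv0} hold with $u$ in place of $\cG f^0$.

\begin{lemma}\label{energy}
We have
\begin{gather}
\int KF(u)u=(1+o(1))\mathcal D,\qquad\int\frac{|y|^2}{|x|^2}KF(u)u=\Big(\frac{\tau^2}{1+\tau^2}+o(1)\Big)\mathcal D,\label{en1}\\
\int|\nabla_yu|^2=\Big(\frac1{\bar M}+o(1)\Big)\mathcal D.\label{en2}
\end{gather}
In case (B), $\mathcal D/|\Gamma|\to\int_Y|\nabla w|^2$.
\end{lemma}

\begin{proof}
We have $\mathcal D=\int fu$. Both $f$ and $KF(u)$ are bounded by $CW$ and converge locally to $f_*$. In case (B), $u$ is bounded and converges locally to $w$. In case (A), $u/p$ is bounded and converges locally to $1$. So \eqref{tail} gives \eqref{en1}, together with
$$\frac{\mathcal D}{|\Gamma|}\to\int_Yf_*w=\int_Y|\nabla w|^2\ \hbox{ in case (B)},\qquad\frac{\mathcal D}{p|\Gamma|}\to2\pi b\ \hbox{ in case (A)}.$$

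In case (B), $|\nabla u|^2\le CW$ by \eqref{potest}. Hence $|\Gamma|^{-1}\int|\nabla_yu|^2\to\int_Y(\partial_{X_2}w)^2$. By Lemma \ref{poh} ii) this limit equals $\frac1M\int_Y|\nabla w|^2$.

In case (A), take $\eta$ and $\rho$ as in Lemma \ref{lim}. By \eqref{potest}, the regions $\{|X|<\rho\}$ and $\{|X|>k/\rho\}$ contribute at most $C_\eta|\Gamma|$ to $\int|\nabla_yu|^2$. By \eqref{neck1}, the region between them contributes $(\pi b^2+O(\eta))|\Gamma|\log(k/\rho^2)$. Since $b\log k/p\to1$ and $\eta$ is arbitrary, \eqref{en2} follows.
\end{proof}

\begin{proposition}\label{exist}
For large $n$ there is $\tau\in J$ such that $c=0$. For this $\tau$, a constant multiple of $u$ is an invariant solution of \eqref{P}, and $u=O(|x|^{2-N})$ at infinity.
\end{proposition}

\begin{proof}
For fixed $n$ we have $u\in C^2(\R^N)$, and at infinity $u=O(|x|^{2-N})$, $\nabla u=O(|x|^{1-N})$ and $KF(u)=O(|x|^{-N-1/2})$. This justifies the integrations by parts below.

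Multiply $-\Delta u-KF(u)=\sum c_i\zeta_i$ by $x\cdot\nabla u+\frac{N-2}2u$ and integrate. The left-hand side gives zero, because $p=p_\alpha$. On the support of $\chi$,
$$x\cdot\nabla u+\tfrac{N-2}2u=k\big(\partial_{X_1}w+\tau\partial_{X_2}w+o(1)\big),$$
where in case (A) we use that $u=O(p)=o(k)$. By \eqref{ortho}, if $h=1$ we get $c_1=o(|c_1|)$, and so $c=0$. If $h\ge2$ we get $c_1+\tau c_2=o(|c|)$, and so
\begin{equation}\label{c1c2}
|c_1|\le C|c_2|.
\end{equation}

Let $h\ge2$, and multiply instead by $y\cdot\nabla_yu=(\tau k+X_2)\partial_{X_2}u$. A primitive of $F$ is $uF(u)/(p+1)$, so
$$\sum_ic_i\int\zeta_i\,y\cdot\nabla_yu=\int|\nabla_yu|^2-\frac h2\,\mathcal D+\frac1{p+1}\int\Big(h+\alpha\frac{|y|^2}{|x|^2}\Big)KF(u)u.$$
We use \eqref{ortho} and \eqref{c1c2} on the left, and \eqref{ids} and Lemma \ref{energy} on the right. This gives
\begin{equation}\label{bal}
\tau k|\Gamma|\,(a+o(1))\,c_2=\frac{\mathcal D}{\bar M}\Big((N-\bar M)\frac{\tau^2}{1+\tau^2}-(h-1)+o(1)\Big).
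\end{equation}
By \eqref{taustar}, $c_2$ has opposite signs at the two endpoints of $J$. So it vanishes for some $\tau\in J$, and then $c_1=0$ by \eqref{c1c2}. Note that \eqref{bal} forces $\tau\to\tau_*$.

For this $\tau$ equation \eqref{main} holds. Hence $f\ge0$, and $u=\cG f>0$ because $f\not\equiv0$. The decay of $u$ and $\nabla u$ gives $u\in D^{1,2}(\R^N)$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{tA}]
Apply Proposition \ref{prof1} with $d=2$. Fix $4-\varepsilon<b_1<b_2<4$, and set $\gamma_1=1/b_2$ and $\gamma_2=1/b_1$. By the last statement of that proposition there is $\sigma\in(0,1)$ such that
\begin{equation}\label{sigma}
\sup_Xf_*(X,\pi)<\sigma f_*(0,0)
\end{equation}
for all the profiles with mass in $[b_1,b_2]$.

For a solution $u$ of \eqref{P} which is $O(|x|^{2-N})$ at infinity, define on $\R^N\setminus\{0\}$
$$Q_u=\frac{\big(|x|^{\frac{N-2}2}u\big)^{p_\alpha}}{\max\big(|x|^{\frac{N-2}2}u\big)^{p_\alpha}}.$$
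Let $\mu(u)$ be the number of connected components of $\{Q_u>\sigma\}$ that contain a maximum point of $Q_u$. Orthogonal maps, dilations and the Kelvin transform change $Q_u$ only by a homeomorphism of $\R^N\setminus\{0\}$. So equivalent solutions have the same $\mu$, and radial solutions have $\mu=1$.

We claim that for large $\alpha$, and for every $k$ satisfying \eqref{window}, there is an invariant solution with this decay and with $\mu(u)=k$. Suppose not, and take a sequence $(\alpha_n,k_n)$ of exceptions with $\alpha_n\to\infty$. We may assume that $p_{\alpha_n}/\log k_n\to b\in[b_1,b_2]$. This is case (A), for the profile of mass $b$. So Proposition \ref{exist} provides an invariant solution $u$ for large $n$.

By \eqref{main}, $Q_u$ is a constant multiple of $(|x|/R)^{\frac{N+2}2}f$. This function converges to $f_*$ locally uniformly on $Y$. Since $N\ge3$, it is bounded by
$$C(1+|X|/k)^{\frac{N+2}2}W\le C\la X^{-1}.$$
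Hence $Q_u\to f_*/f_*(0,0)$ uniformly on bounded subsets of $Y$, and $Q_u$ is uniformly small for large $|X|$.

By \eqref{sigma}, the set $\{Q_u>\sigma\}$ does not meet the $k$ half-hyperplanes $\{\vp=\pi\}$, which cut $\R^N$ into $k$ congruent sectors. Since $f_*$ has a unique maximum point, there is a small $r>0$ such that, for large $n$, the set $\{|(X,\vp)|<r\}$ lies in $\{Q_u>\sigma\}$ and contains all the maximum points of $Q_u$. This set has exactly one component in each sector. By invariance each of these components contains a maximum point. Thus $\mu(u)=k$, a contradiction which proves the claim.

The solutions corresponding to different $k$ are therefore nonradial and pairwise nonequivalent. For large $\alpha$, their number is at least $e^{\gamma_2p_\alpha}-e^{\gamma_1p_\alpha}-1\ge e^{p_\alpha/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
In case i), $p_\alpha$ is slightly smaller than $\frac{d+2}{d-2}$. In case ii), it is slightly larger than $\frac{d+3}{d-1}$. If $\delta$ is small, Proposition \ref{prof1} or Proposition \ref{prof2} gives an admissible profile with exponent $p=p_\alpha$, and we are in case (B).

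For every large $k$, Proposition \ref{exist} gives a positive solution $u$ of $-\Delta u=R^{-\alpha}|x|^\alpha u^p$. Then
$$u_k=\big(C(\alpha)R^\alpha\big)^{-\frac1{p-1}}u$$
solves \eqref{P}. By Lemma \ref{energy} and \eqref{ids}, its Dirichlet integral is comparable to
$$k^{-\frac{2\alpha}{p-1}}\,k^{N-d}=k^{M-d}.$$
This tends to infinity, because $M>d$. Equivalent solutions have the same Dirichlet integral, so $\nu(N,\alpha)=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).

\bibitem{D} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001).

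\bibitem{DEM} M. del Pino, P. Esposito, M. Musso, \emph{Nondegeneracy of entire solutions of a singular Liouville equation}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{DFM} M. del Pino, P. Felmer, M. Musso, \emph{Two-bubble solutions in the super-critical Bahri--Coron's problem}, Calc. Var. Partial Differential Equations 16 (2003).

\bibitem{DMP} M. del Pino, M. Musso, F. Pacard, \emph{Bubbling along boundary geodesics near the second critical exponent}, J. Eur. Math. Soc. 12 (2010).

\bibitem{EMP} P. Esposito, M. Musso, A. Pistoia, \emph{Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent}, J. Differential Equations 227 (2006).

\bibitem{GS} B. Gidas, J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).

\bibitem{GGN} F. Gladiali, M. Grossi, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. 249 (2013); arXiv:1301.3490.

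\bibitem{JX} Jiang and Xiong, preprint (2026), as reported in \cite{Le}.

\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\alpha>2$}, arXiv:2611.02420 (2026).

\bibitem{LWX} Y. Y. Li, J. Wei, H. Xu, \emph{Multi-bump solutions of $-\Delta u=K(x)u^{\frac{n+2}{n-2}}$ on lattices in $\R^n$}, J. Reine Angew. Math. 743 (2018).

\bibitem{PWY} S. Peng, C. Wang, S. Yan, \emph{Construction of solutions via local Pohozaev identities}, J. Funct. Anal. 274 (2018).

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}, J. Funct. Anal. 258 (2010).

\end{thebibliography}

\end{document}
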